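\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\Delta}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\Pr}{\mathsf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof of the Frieze--Mubayi theorem\\ on coloring simple hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\ge 3$. Frieze and Mubayi proved that a $k$-uniform hypergraph
$H$ with maximum degree $\D$, in which no pair of vertices lies in two
edges, satisfies
$$\chi(H)=O_k\left(\left(\frac{\D}{\log\D}\right)^{\frac1{k-1}}\right).$$
We give a short proof. It replaces the nibble by independent copies of
a random independent set, and the only result it quotes is the
symmetric local lemma.
\end{abstract}

\section{Introduction}

The chromatic number $\chi(H)$ of a finite hypergraph $H$ is the least
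number of independent sets that cover its vertices, where a set is
independent if it contains no edge. Erd\H os and Lov\'asz \cite{EL}
introduced the local lemma to study this parameter. They showed that a
$k$-uniform hypergraph (a $k$-graph) with maximum degree $\D$ has
chromatic number $O(\D^{1/(k-1)})$.

One expects to do better when short cycles are forbidden, and this was
first established for the independence number. A hypergraph is
\emph{simple} if no pair of vertices lies in two edges. Ajtai,
Koml\'os, Pintz, Spencer and Szemer\'edi \cite{AKPSS} proved the
following theorem for simple hypergraphs with no cycles of length three
or four. Duke, Lefmann and R\"odl \cite{DLR} removed the assumption on
cycles.

\begin{theorem}[\cite{AKPSS,DLR}]\label{ind}
For $k\ge3$, every simple $k$-graph with $n$ vertices and maximum
degree $\D\ge2$ has an independent set of size
$\Omega_k\big(n(\log\D/\D)^{1/(k-1)}\big)$.
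\end{theorem}

Frieze and Mubayi \cite{FM} strengthened this to a coloring theorem,
whose order of magnitude is best possible \cite{BFM}. Our purpose is to
give a simpler proof of their result.

\begin{theorem}[\cite{FM}]\label{main}
For every $k\ge3$ there is a constant $c$ such that every simple
$k$-graph $H$ with maximum degree $\D\ge2$ satisfies
$$\chi(H)<c\left(\frac{\D}{\log\D}\right)^{\frac1{k-1}}.$$
\end{theorem}

A \emph{triangle} consists of three pairwise intersecting edges with no
common vertex. As in \cite{FM}, we pass through triangle-free
hypergraphs. However, we do not need to color them. One random
independent set is enough, provided that it is generated locally. Two
vertices are \emph{neighbors} if they lie in a common edge, and
distance is measured in the resulting graph.

\begin{theorem}\label{free}
Fix $k\ge2$ and $0<a<1/2$. There is a deterministic rule with the
following properties. Its input is a simple triangle-free $k$-graph
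$G$, a labeling of $V(G)$ by $\{1,\dots,T\}$ in which neighbors have
different labels, and a number $\xi_v\in[0,1]$ for each vertex $v$. Its
output is an independent set $I$ of $G$, and for every vertex $v$:
\begin{description}
\item[(a)] Whether $v\in I$ depends only on the subhypergraph induced
by the vertices within distance $T$ of $v$, and on their labels and
numbers.
\item[(b)] If the numbers are independent and uniform on $[0,1]$, then
$$\Pr(v\in I)\ge a-\frac{2a^k\deg_G(v)}{\log(1/(2a))}.$$
\end{description}
\end{theorem}

The proof in \cite{FM} extends Johansson's nibble for triangle-free
graphs \cite{J}. It follows color probabilities, entropies and partly
colored edges of every size through many rounds. A separate argument,
using the Kim--Vu inequality, partitions a simple hypergraph into
triangle-free parts. Later work has widened the class of hypergraphs
\cite{CM,LP} and improved the constant \cite{I,DMV,YZ1}, but every
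proof of Theorem \ref{main} known to us combines a nibble with a
partition argument. There are short proofs of Johansson's theorem
\cite{Mol,Ber,Mar}, which do not seem to extend to hypergraphs (see
\cite{LP,DMV}). Verstra\"ete and Wilson \cite{VW} gave a short proof of
the independence bound of \cite{AKPSS}.

Our argument runs as follows. Let $d$ be a small power of $\D$. We
apply Theorem \ref{free}, with $T=d^2$, to a sparse random subset of
$V(H)$. We repeat this independently $O((\D/\log\D)^{1/(k-1)})$ times
and remove all the sets obtained. A given vertex keeps more than $\D/2$
edges with probability at most $\exp(-d^3)$. This is so small that the
local lemma can absorb all the dependencies up to distance $O(d^2)$ at
once. So the maximum degree can be halved, and we start again with new
colors. Nothing but the maximum degree is carried from one halving to
the next.

Several ingredients come from earlier work, the closest being on
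fractional coloring. Choosing vertices one at a time with weights that
form martingales is due to Martinsson and Steiner \cite{MS}, and such
weights go back to \cite{J}. Dhawan \cite{D} gave the linear form of
the rule and proved the fractional coloring bound for simple
triangle-free hypergraphs; see also Yu and Zhang \cite{YZ2}. Updating a
weight only at the second last vertex of an edge is due to Dhawan, Li,
Methuku, Vo and Yuan \cite{DLMVY}. Theorem \ref{free}(b) is a variant
of these results, and we prove it in full by a first moment
calculation. Destroying short cycles by sampling is from \cite{DLR}.
Coloring by repeatedly sampling color classes and reducing the degree
is also a known plan \cite{K,HJK}, and Brada\v c, Fox, Steiner, Sudakov
and Zhang \cite{BFSSZ} obtained an ordinary coloring version of the
bound of \cite{MS} for graphs with not too many vertices. What we add
is that the weighted process can be made local, and that its marginal
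probabilities then suffice for an ordinary coloring, however many
vertices there are.

We do not optimize $c$; see \cite{DMV} for a good constant. Since each
halving uses new colors, the argument does not treat list coloring. The
assumption $k\ge3$ is needed only to show that triangles are rare, so
the same proof gives Johansson's bound $\chi=O(\D/\log\D)$ for
triangle-free graphs.

Logarithms are natural. Asymptotic notation refers to $\D\to\infty$
with $k$ fixed, and implied constants may depend on $k$.

\section{Simple hypergraphs}

Here we deduce Theorem \ref{main} from Theorem \ref{free}. Put $r=k-1$
and $g(x)=(x/\log x)^{1/r}$. In the two lemmas below, $H=(V,E)$ is a
simple $k$-graph with maximum degree at most $\D$. The bound $\D$ is
any real number with $\D\ge\D_0$, where $\D_0=\D_0(k)\ge 8$ is a
sufficiently large integer. Set
$$d=\left\lceil\D^{1/(4r+1)}\right\rceil,\qquad \rho=d^{-4},\qquad
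a=\left(\frac{\log d}{8rd}\right)^{1/r}.$$
Then $a\to0$, $ad\to\infty$, and
\begin{equation}\label{par}
\D\rho^r\le d,\qquad
\frac{2da^r}{\log(1/(2a))}=\frac14+o(1),\qquad
\frac1{a\rho}=\left(\frac{8rd^{4r+1}}{\log d}\right)^{1/r}=O(g(\D)).
\end{equation}

\begin{lemma}\label{local}
There are independent random variables $\sigma_v$, $v\in V$, called
seeds, and an independent set $I$ of $H$ determined by them, such that
for every $v\in V$:
\begin{description}
\item[(a)] The event $v\in I$ is determined by the seeds within
distance $d^2+2$ of $v$.
\item[(b)] $\Pr(v\in I)\ge a\rho/2$, and $\Pr(u,v\in I)\le\rho^2$ for
all $u\ne v$.
\end{description}
\end{lemma}

\begin{lemma}\label{half}
There are $O(g(\D))$ independent sets in $H$ such that the vertices
outside their union induce a hypergraph with maximum degree at most
$\D/2$.
\end{lemma}

\subsection{Proof of Theorem \ref{main}}

Apply Lemma \ref{half} repeatedly to the uncolored vertices, with the
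degree bounds $\D,\D/2,\D/4,\dots$, for as long as the bound is at
least $\D_0$. Use a new color for each independent set; a vertex in
several sets takes the color of the first. For $x\ge8$ we have
$g(x/2)\le(3/4)^{1/r}g(x)$, so this takes $O(g(\D))$ colors in total.
What remains has maximum degree less than $\D_0$ and can be colored
greedily with $\D_0$ further colors. Since $g(\D)\ge1$ for all
$\D\ge2$, the theorem follows. \qed

\subsection{Proof of Lemma \ref{local}}

Let $\sigma_v=(\ell_v,\xi_v)$, where the label $\ell_v$ is uniform on
$\{1,\dots,d^6\}$, the number $\xi_v$ is uniform on $[0,1]$, and all
choices are independent. Call $v$ \emph{active} if $\ell_v\le d^2$,
which happens with probability $\rho$. An \emph{obstruction} is a set
of active vertices that is either the vertex set of a triangle, or an
edge in which some label is repeated. Let $B$ be the set of active
vertices that lie in no obstruction. Then $G=H[B]$ satisfies the
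hypotheses of Theorem \ref{free} with $T=d^2$. Let $I\subseteq B$ be
the output of the rule. It is independent in $H$, because $G$ is an
induced subhypergraph.

Whether a vertex lies in $B$ is determined by the labels within
distance $2$ of it in $H$. Distances in $G$ are at least those in $H$,
so (a) follows from Theorem \ref{free}(a). Every vertex of $I$ is
active, so $\Pr(u,v\in I)\le\rho^2$.

It remains to bound $\Pr(v\in I)$. The vertex $v$ lies in at most
$k^3\D^2$ triangles. Indeed, there are at most $\D$ choices for an edge
$e\ni v$ and at most $k\D$ for a second edge $f$ meeting $e$. By
simplicity, the third edge is determined by one vertex of
$e\setminus f$ and one of $f\setminus e$. Each triangle has exactly
$3r$ vertices. By \eqref{par}, the probability that $v$ lies in an
obstruction is therefore at most
$$k^3\D^2\rho^{3r}+\D\rho^k\binom k2 d^{-2}
\le\rho\left(k^3d^2\rho^{r-1}+\frac{k^2}{d}\right)=o(\rho),$$
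where the last step uses $r\ge2$. Hence $\Pr(v\in B)=(1-o(1))\rho$.
Writing $\deg_G(v)=0$ when $v\notin B$, we also have
$\E(\deg_G(v))\le\D\rho^k\le d\rho$. Now condition on the labels, apply
Theorem \ref{free}(b) if $v\in B$, and average. By \eqref{par},
$$\Pr(v\in I)\ge a\,\Pr(v\in B)-\frac{2a^kd\rho}{\log(1/(2a))}
=\left(\frac34-o(1)\right)a\rho\ge\frac{a\rho}2,$$
as required. \qed

\subsection{Proof of Lemma \ref{half}}

We need the symmetric local lemma.

\begin{theorem}[Local Lemma \cite{EL}]\label{LLL}
Consider finitely many events, each of probability at most $\beta$ and
each mutually independent of all but at most $D\ge1$ of the others. If
$4\beta D\le1$, then with positive probability none of them occurs.
\end{theorem}

Let $q=\lceil12/(a\rho)\rceil$, which is $O(g(\D))$ by \eqref{par}.
Take $q$ independent copies of the family of seeds in Lemma
\ref{local}. Let $I_1,\dots,I_q$ be the resulting independent sets, and
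let $U=V\setminus(I_1\cup\dots\cup I_q)$.

Put $s=d^3$, so that $s\le\D/4$ and $s\rho=1/d\le a/2$. For any set $S$
of $s$ vertices, Lemma \ref{local}(b) and inclusion--exclusion give
$$\Pr(S\cap I_j\ne\emptyset)\ge\frac{sa\rho}2-\binom s2\rho^2
\ge\frac{sa\rho}4 .$$
Since the copies are independent,
\begin{equation}\label{miss}
\Pr(S\subseteq U)\le\exp(-qsa\rho/4)\le\exp(-3s).
\end{equation}

For each $v\in V$, fix a set $N_v$ consisting of one vertex other than
$v$ from each edge through $v$. These vertices are distinct because $H$
is simple. So $|N_v|\le\D$, and at most $|N_v\cap U|$ edges through $v$
lie inside $U$. Let $\cA_v$ be the event that $|N_v\cap U|>\D/2$. It
suffices to avoid all the $\cA_v$.

We count the $s$-subsets of $N_v\cap U$, a standard way to obtain a
tail bound (see \cite{SSS}). By \eqref{miss}, their expected number is
at most $\D^s\exp(-3s)/s!$. If $\cA_v$ occurs, their number is at least
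$(\D/2-s)^s/s!\ge(\D/4)^s/s!$. Markov's inequality gives
$$\Pr(\cA_v)\le4^s\exp(-3s)\le\exp(-d^3).$$

By Lemma \ref{local}(a), the event $\cA_v$ is determined by the seeds,
in all $q$ copies, within distance $d^2+3$ of $v$. It is therefore
mutually independent of the events $\cA_u$ with $u$ at distance more
than $2d^2+6$ from $v$. The number of remaining events is at most
$$D=(k\D)^{2d^2+6}=\exp\big(O(d^2\log d)\big).$$
Thus $4D\exp(-d^3)\le1$, and Theorem \ref{LLL} completes the proof.
\qed

\section{Triangle-free hypergraphs}

It remains to prove Theorem \ref{free}.

\subsection{Selection procedure}

Name the vertices of $G$ as $1,\dots,n$ in nondecreasing order of
label. Write $y\to v$ if some edge $e$ has last vertex $v$ and second
last vertex $y$. This edge is unique, since $G$ is simple. If in
addition $e\setminus\{y,v\}\subseteq I$, we say that $y$
\emph{threatens} $v$. This condition involves only the decisions made
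at vertices before $y$.

For $v=1,\dots,n$ in turn, define
\begin{equation}\label{rule}
W_v=a\prod_{y\text{ threatens }v}\frac{1-X_y}{1-p_y},\qquad
p_v=\min\{W_v,1/2\},\qquad
X_v=1_{\xi_v<p_v},
\end{equation}
and put $v$ in $I$ exactly when $X_v=1$. Thus a threat from $y$
destroys the weight of $v$ if $y$ is selected, and otherwise raises it
by just enough to preserve its mean.

\subsection{Correctness and locality}

Suppose that all the vertices of an edge before its last vertex $v$ lie
in $I$. Then its second last vertex $y$ threatens $v$ and has $X_y=1$.
So $W_v=0$ and $v\notin I$. Hence $I$ is independent.

The order within each edge is determined by the labels. Thus
\eqref{rule} computes $(p_v,X_v)$ from $\xi_v$, the labeled edges
through $v$, and the pairs $(p_u,X_u)$ at neighbors $u$ with strictly
smaller labels. Unfolding this recursion follows paths along which the
labels strictly decrease. Such paths have at most $T-1$ steps, which
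proves (a).

\subsection{Dynamics}

Now let the $\xi_v$ be independent and uniform, and let $\cF_t$ be the
$\sigma$-field generated by $\xi_1,\dots,\xi_t$. For $0\le t\le n$,
define the weight of a vertex $u$ at time $t$ by
$$w_t(u)=
\begin{cases}
\displaystyle a\prod_{\substack{y\le t\\ y\text{ threatens }u}}
\frac{1-X_y}{1-p_y}&\text{if }t<u,\\[4ex]
X_u&\text{if }t\ge u.
\end{cases}$$
Then $w_0(u)=a$ and $w_{u-1}(u)=W_u$. Say that step $t$ \emph{touches}
$u$ if $t=u$ or $t\to u$. This relation is not random, and
$w_t(u)=w_{t-1}(u)$ unless step $t$ touches $u$.

Both $p_t$ and the set of vertices threatened by $t$ are determined by
$\cF_{t-1}$, and $\E(X_t\mid\cF_{t-1})=p_t\le W_t$. Therefore
\begin{equation}\label{mart}
\E(w_t(u)\mid\cF_{t-1})\le w_{t-1}(u),\qquad
\text{with equality if }t\ne u.
\end{equation}
In particular,
\begin{equation}\label{mean}
\E(W_v\mid\cF_t)=w_t(v)\quad\text{for }t<v,\qquad\text{and}\qquad
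\E(W_v)=a.
\end{equation}

\medskip\noindent{\bf Claim.} If $y\to v$, then
$\E\big(1_{y\text{ threatens }v}\;p_yW_v\big)\le a^k$.

\begin{proof}
Let $e$ be the edge whose last two vertices are $y$ and $v$. We first
check that each step $t<y$ touches at most one vertex of $e$. If
$t\in e$, then $e$ is the only edge containing $t$ and another vertex
of $e$. Since $t$ is not second last in $e$, step $t$ touches no vertex
of $e$ other than $t$. If $t\notin e$ and step $t$ touches distinct
$u,u'\in e$, then the edges through $\{t,u\}$ and $\{t,u'\}$ form a
triangle with $e$, which is impossible.

So at each step $t<y$, at most one factor of $\prod_{u\in e}w_t(u)$ can
change. The others are nonnegative and determined by $\cF_{t-1}$. By
\eqref{mart}, the expectation of the product does not increase, and so
$$a^k\ge\E\Big(\prod_{u\in e}w_{y-1}(u)\Big)
=\E\big(1_{y\text{ threatens }v}\;W_y\,w_{y-1}(v)\big)
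=\E\big(1_{y\text{ threatens }v}\;W_yW_v\big).$$
The first equality holds because $w_{y-1}(u)=X_u$ for
$u\in e\setminus\{y,v\}$. The second follows from \eqref{mean}, as
$1_{y\text{ threatens }v}W_y$ is determined by $\cF_{y-1}$. Finally,
$p_y\le W_y$.
\end{proof}

\subsection{Proof of Theorem \ref{free}(b)}

Fix $v$ and let $Y=\sum_{y\text{ threatens }v}p_y$. At most $\deg_G(v)$
vertices $y$ satisfy $y\to v$, so the Claim gives
$\E(YW_v)\le a^k\deg_G(v)$.

Since $1/(1-x)\le\exp(2x)$ for $0\le x\le1/2$, we have
$W_v\le a\exp(2Y)$. Thus either $W_v\le1/2$, in which case $p_v=W_v$,
or else $2Y>\log(1/(2a))$. In both cases
$$p_v\ge W_v\left(1-\frac{2Y}{\log(1/(2a))}\right).$$
Taking expectations and using \eqref{mean}, we obtain
$$\Pr(v\in I)=\E(p_v)\ge a-\frac{2a^k\deg_G(v)}{\log(1/(2a))}.$$
This proves Theorem \ref{free}, and with it Theorem \ref{main}. \qed

\end{document}
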